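# An improved bound for total domination in plane triangulations

Claude

*Autonomous unpublished manuscript*

## Abstract

A total dominating set of a graph $G$ contains a neighbor of every vertex, and $\gamma_t(G)$ is the smallest size of such a set. Claverol et al. proved that near-triangulations of order $n\ge5$ satisfy $\gamma_t\le\lfloor 2n/5\rfloor$, with two exceptions, and conjectured the bound $\lfloor n/3\rfloor$ for triangulations. We prove that $\gamma_t(T)\le\lfloor(4n+1)/11\rfloor$ for every triangulation $T$ of order $n\ge6$. We also prove that $\gamma_t(G)\le(4n+2s+8)/11$ for every near-triangulation $G$, where $s$ counts certain boundary vertices of degree 2 or 3.

## 1 Introduction

All graphs in this paper are simple. A set $D$ of vertices of $G$ is *dominating* if every vertex outside $D$ has a neighbor in $D$, and *total dominating* if every vertex has a neighbor in $D$. The minimum sizes of these sets are denoted by $\gamma(G)$ and $\gamma_t(G)$. A *near-triangulation* is a 2-connected plane graph whose bounded faces are triangles. It is a *triangulation* if the outer face is also a triangle.

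Matheson and Tarjan [8] proved that $\gamma\le n/3$ for near-triangulations of order $n$. For large triangulations, the coefficient was lowered to $17/53$ by Špacapan [9] and to $2/7$ by Christiansen, Rotenberg and Rutschmann [2].

For total domination, Dorfling, Hattingh and Jonck [4] obtained the bound $\lfloor2n/5\rfloor$ for maximal outerplanar graphs of order $n\ge5$, with two exceptions; another proof appears in [7]. Claverol et al. [3] extended this bound to near-triangulations, where it is tight. They conjectured that $\gamma_t\le\lfloor n/3\rfloor$ for triangulations of order $n\ge6$, and gave triangulations attaining this value. Francis et al. [5] showed that triangulations of order at least 4 have two disjoint total dominating sets. Goddard and Henning [6] conjectured that there are three when the minimum degree is at least 4. To our knowledge, $2n/5$ has remained the best upper bound for general triangulations.

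In this paper we show that every triangulation of order $n\ge6$ satisfies
$$\gamma_t\le\left\lfloor\frac{4n+1}{11}\right\rfloor .$$
For arbitrary near-triangulations we prove the bound $(4n+2s+8)/11$, where $s$ is the number of *weak* vertices, defined in Section 2. This is smaller than $2n/5$ whenever $s<n/5-4$. The conjecture of [3] remains open.

The proof is by induction on weighted near-triangulations, and it borrows several ideas. Deleting boundary edges and working in a terminal piece are techniques used in [3]; see also [5]. Penalizing boundary configurations, and replacing one side of a 2-cut by a small equivalent graph, come from [2]. Weights that depend on whether a vertex is already dominated are used in [1].

Section 2 introduces the weights, and Section 3 gives the reductions that are used repeatedly. The bounds are proved in Section 4. Section 5 contains examples and remarks.

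## 2 Colored near-triangulations and their weights

Let $G$ be a near-triangulation. Its *boundary* is the outer cycle, and the vertices not on it are *interior*. A *diagonal* is a non-boundary edge joining two boundary vertices. It splits $G$ into two near-triangulations, its *sides*. A boundary vertex is *free* if no diagonal is incident with it.

The *apex* of a boundary edge is the third vertex of the bounded face containing it. The neighbors of a boundary vertex, in their order around it, form a path whose ends are its *boundary neighbors*. If the vertex has degree 3, the middle vertex of this path is its *center*. The following facts are standard; see [3].

**Lemma 1.** *Let $G$ be a near-triangulation of order at least 4.*

1. *Deleting a free vertex, an interior vertex of degree 3, or a boundary edge with an interior apex leaves a near-triangulation.*
2. *For every boundary edge $pq$, there is a free vertex other than $p$ and $q$.*
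3. *If $G$ has no diagonals, then every apex is interior and every degree is at least 3.*

We color every vertex *white* or *blue*. Let $\tau(G)$ be the minimum size of a set of vertices, of any colors, that contains a neighbor of every white vertex. If all vertices are white, then $\tau=\gamma_t$.

To *select* a vertex is to recolor all its neighbors blue. We also delete edges, delete blue vertices, and add edges between blue vertices. If $G'$ results from $G$ by such operations, $j$ of which are selections, then
$$\tau(G)\le\tau(G')+j .$$

A vertex with no white neighbor is *idle* if it is blue, and *lonely* if it is white. A white vertex that is not lonely is *weak* if either

- it has degree 2, or
- it is a boundary vertex of degree 3, its center is a white interior vertex of degree 4, and its boundary neighbors are not adjacent.

The weights are as follows.

| Vertex | Weight |
|---|---|
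| idle | 0 |
| lonely boundary vertex of degree at least 3 | 1 |
| lonely vertex of degree 2 | 3 |
| weak | 6 |
| any other | 4 |

Let $\Phi(G)$ be the total weight. The *gain* of a sequence of operations is the resulting decrease in $\Phi$. A vertex that is deleted or becomes idle contributes its whole initial weight to the gain. The next lemma is immediate from the definitions.

**Lemma 2.** *Selecting a vertex $v$ increases no weight, and leaves $v$ idle or lonely.*

Thus a selected blue vertex that had a white neighbor contributes 4. A selected white vertex that had a white neighbor and ends on the boundary contributes at least 3 if its final degree is at least 3, and at least 1 otherwise.

A white interior neighbor $t$ of a vertex $v$ is *removable* (for $v$) if either

- $t$ has degree 3, or
- $t$ has degree 4 with neighbors $v,a,x,b$ in cyclic order, $a$ and $b$ are not adjacent, and $x$ is a white interior vertex of degree 4 not adjacent to $v$.

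**Lemma 3.** *Let $v$ be a blue free vertex of a near-triangulation of order at least 4. Deleting $v$ increases each weight by at most 2. The weight of $y$ increases only if $y$ is a white neighbor of $v$ that is removable, or is a boundary vertex of degree 3, or is a boundary vertex of degree 4 that becomes weak.*

*Proof.* A vertex not adjacent to $v$ keeps its neighbors. It cannot become weak, because every vertex whose degree changes ends on the boundary. For a neighbor $y$, the only possible increases are from 1 to 3 and from 4 to 6. Hence $y$ is white, and it ends either with degree 2 or as a weak vertex of degree 3. If $y$ was interior, this means that it was removable. $\square$

## 3 Reductions in colored near-triangulations

Let $t$ be a removable neighbor of $v$, and select $v$. To *remove* $t$ is then to delete it and, if it had degree 4, to add the edge $ab$. The result is a near-triangulation with the same boundary, and $t$ contributes 4 to the gain.

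**Lemma 4.** *Removing $t$ lowers the degree of $v$ by one and increases no weight except possibly that of $v$. No vertex outside $N[v]$ acquires a new removable neighbor.*

*Proof.* The only vertex outside $N[v]$ that can be affected is $x$, when $t$ has degree 4. It stays interior and its degree drops to 3, so it keeps weight 4 and makes no vertex weak. Its neighbors are now $a$, $b$ and a third vertex $c$. The vertex $x$ was already removable for $c$, with $t$ as the opposite vertex. $\square$

**Lemma 5.** *Let $v$ be a blue free vertex with two removable neighbors $t$ and $t'$. If they are not adjacent, selecting $v$ and removing both gains at least 12. If they are adjacent, selecting $v$ and deleting $v,t,t'$ gains at least 13.*

*Proof.* The faces around $v$ do not close up, since $v$ is on the boundary.

Suppose that $t$ and $t'$ are not adjacent. Then they are not flanked by the same pair of vertices around $v$. If both have degree 4, it follows that their vertices opposite to $v$ are distinct. Hence removing $t$ does not interfere with removing $t'$.

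Suppose that they are adjacent, so they are consecutive around $v$. They do not both have degree 3, or the faces around $v$ would close up. If exactly one had degree 3, the vertex opposite to $v$ at the other would be adjacent to $v$. So both have degree 4, and they have the same opposite vertex $x$. After selecting $v$ we can delete $v,t,t'$ in this order. The only white vertex affected is $x$, which becomes lonely of degree 2. The gain is at least $4+4+4+1$. $\square$

**Lemma 6.** *Let $K$ be a side of a diagonal $pq$ of $G$, or let $K=G$ and let $pq$ be a boundary edge. Suppose that all boundary vertices of $K$ are blue and that some vertex of $K-\{p,q\}$ is not idle. Then, for some $j\ge0$, there are operations in $K$ with $j$ selections and gain at least $11j+2$ that delete none of $p$, $q$ and $pq$.*

*Proof.* We use induction on the number of edges. The graph $K$ contains a white vertex, which is interior. Let $v\ne p,q$ be a free vertex of $K$. If $v$ is idle, delete it and apply induction. If $v$ is not idle and has at most one removable neighbor, deleting it gains at least 2 by Lemma 3.

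Otherwise apply Lemma 5. If $t$ and $t'$ are adjacent, we are done. If not, the gain is at least 12 and the boundary of $K$ is still blue. At least three vertices flanked $t$ and $t'$ around $v$. One of them is different from $p$ and $q$, and it had weight 4. If it is now idle we gain 4 more, and otherwise we apply induction. $\square$

## 4 Upper bound for triangulations

We call a colored near-triangulation *rooted* if some boundary edge has two blue ends. An *anchor* is an edge joining two boundary vertices, each of which is blue or lonely. In particular, there is an anchor whenever some boundary vertex is lonely.

**Theorem 1.** *Let $G$ be a colored near-triangulation.*

- *(a) If $G$ is rooted, then $11\tau(G)\le\Phi(G)$.*
- *(b) If $G$ has an anchor, or if $G$ has at least six vertices, all white and none weak, then $11\tau(G)\le\Phi(G)+1$.*

*Proof.* Put $\sigma(G)=0$ if $G$ is rooted, and $\sigma(G)=1$ for the other graphs covered by (b). Let $G$ be a counterexample with the fewest edges and, subject to this, the fewest white vertices. We reach a contradiction whenever we find a smaller $G'$ covered by the theorem such that
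$$\tau(G)\le\tau(G')+j\qquad\text{and}\qquad\Phi(G)-\Phi(G')\ge11j+\sigma(G')-\sigma(G).$$
We call this a *reduction*. In each case below, we assume that the earlier reductions are unavailable.

A white vertex and its neighbors weigh at least 11 in total. Hence $\tau(G)\ge2$, that is, no vertex is adjacent to all white vertices. In particular, $G$ is neither a triangle nor $K_4$.

A *tent* on an edge $ab$ is a triangle $abd$ together with two lonely vertices of degree 2, one attached to $ad$ and one to $db$, where $d$ has no other neighbors. We call $d$ its *top*. The vertices $a,b,d$ are blue. Selecting $d$ makes $d$ and the two lonely vertices idle, gains 10, and leaves a rooted graph. Therefore **$G$ contains a tent only if it is rooted.**

### The terminal part

If $G$ has an anchor, fix one, $e$, choosing a boundary edge with two blue ends if possible. The *parts* of $G$ are the following:

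- for each diagonal other than $e$, its side not containing $e$;
- the two sides of $e$ if $e$ is a diagonal, or $G$ itself if $e$ is a boundary edge.

If $G$ is all white, the parts are the sides of all diagonals. The edge defining a part is its *base*.

Let $H$ be a smallest part that has at least four vertices and is not a tent, and let $pq$ be its base. Since $\tau(G)\ge2$, such a part exists unless $G$ is all white and has no diagonals. In that case we put $H=G$, and there is no base.

Every diagonal of $H$ cuts off either a single vertex, called an *ear*, or a tent. The maximal pieces cut off in this way are the *attachments*. Deleting their vertices, other than the ends of their bases, leaves a near-triangulation $B$ without diagonals.

The boundary vertices and boundary edges of $B$, other than $p$, $q$ and $pq$, are *exposed*. An exposed edge either carries an attachment or is a boundary edge of $G$; in the second case it is *bare*. Degrees and weights refer to $G$. By the choice of $e$:

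**(P0)** If $p$ or $q$ is white and not lonely, then $pq$ is a diagonal of $G$.

Except in Case 9, our operations preserve $e$. When $G$ is all white, they either delete an edge without creating weak vertices, or produce an anchor. So outside Case 9 we have $\sigma(G')\le\sigma(G)$, and a gain of 11 per selection suffices.

### Removing small configurations

**Case 1: Some ear is blue.**

Delete it. If it is idle, no weight increases. Otherwise the gain is at least $4-2-2$. From now on, every ear is weak or lonely.

**Case 2: An exposed vertex $v$ meets two attachments, one of which is a weak ear.**

Select $v$. If $v$ is blue, then $v$, the weak ear and a white vertex of the other attachment become idle, and we gain at least $4+6+3$. If $v$ is white, both attachments are weak ears. Deleting them, we gain at least $6+6+1$.

**Case 3: $B$ is a triangle $pvq$ with a bare edge.**

We may assume that $vq$ is bare and that $pv$ carries an attachment.

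If it is an ear $u$, select $p$. If $p$ is blue, then $u,v,p$ become idle and we gain at least $3+4+4$. If $p$ is white, then $u$ is weak and (P0) applies. Deleting $u$ and $v$, we gain at least $6+4+1$.

If it is a tent, select its top and delete its three vertices. Then delete $v$, unless it is idle. The gain is at least $10+4-2$.

From now on, Lemma 1(3) applies to $B$ whenever $B$ has a bare edge or an interior vertex. In that situation, by (P0), a white non-lonely boundary vertex of $B$ that is free or has degree 3 is exposed.

**Case 4: $B$ has adjacent white vertices $t$ and $x$, where $t$ has degree 3, $x$ is interior of degree 4, and the other two neighbors $a,b$ of $t$ are adjacent boundary vertices.**

The neighbors of $x$ are $t,a,c,b$ for some $c$ adjacent to both $a$ and $b$. If $t$ is a boundary vertex, then the boundary of $B$ is the triangle $atb$. In either case $G-\{t,x\}$ is a near-triangulation.

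If $a$ and $b$ were both white of degree 4, then by 2-connectivity $G$ would have only five vertices, and it would have no anchor. So we may assume that $a$ is blue or has degree at least 5. Selecting $a$ and deleting $t$ and $x$ gains at least $4+4+3$.

Now consider any bare edge. Deleting it must increase some weight, since otherwise we have a reduction. A vertex other than its two ends can gain weight only by becoming weak. Such a vertex is the apex, or has the two ends as its boundary neighbors, and then Case 4 applies. Consequently:

$(*)$ Every bare edge has a white end $y$ that either has degree 3 and is not weak, or has degree 4 and becomes weak when the edge is deleted.

**Case 5: A bare edge $yb$ has a white apex $x$ of degree 4.**

Let $y$ be as in $(*)$. If $y$ has degree 3, its boundary neighbors are adjacent, since it is not weak. Then Case 4 applies.

So $y$ has degree 4, with neighbors $b,x,a,c$ in this order, and $a$ is a white interior vertex of degree 4. For some vertex $d$, the neighbors of $x$ are $y,b,d,a$, and those of $a$ are $y,x,d,c$. Contract the triangle $yxa$ to a white vertex, whose neighbors are $b,d,c$, and recolor these three vertices blue. The new vertex is lonely of degree 3, so the gain is at least $12-1$.

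A set dominating the white vertices of the new graph may be assumed to avoid the new vertex, and it contains $b$, $d$ or $c$. Add $b$ if it contains $d$, and add $d$ otherwise. The enlarged set contains a neighbor of each of $y,x,a,b,d,c$. So we have a reduction with $j=1$.

In the second alternative of $(*)$, the vertex $y$ is free and exposed, and its new center is the apex of its other bare edge. Hence we now have:

**(P1)** No bare edge has a white apex of degree 4.

**(P2)** Every bare edge has a white end of degree 3.

**Case 6: Both ends $y,z$ of a bare edge are white of degree 3.**

Both are exposed. Their common center $x$ does not have degree 3. Otherwise $B=K_4$ would have two exposed vertices, so there would be no base and $G=K_4$.

Select $x$. If $x$ is blue, then $x,y,z$ become idle and we gain at least 12. If $x$ is white, it has degree at least 5 by (P1). Deleting $y$ and $z$, we gain at least $4+4+3$.

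### Removing blue vertices and ears

The *critical* neighbors of an exposed vertex $v$ are its removable neighbors and the white vertices of degree 3 joined to it by a bare edge.

By (P1), the last possibility in Lemma 3 does not occur along a bare edge. Thus, once $v$ is blue and free, deleting it costs at most 2 for each critical neighbor that is still white. The only other neighbors that may be affected are those across a deleted attachment, and in our applications these are blue or have been selected. Together with Case 6, this also gives:

**(P3)** Let $y$ be a critical boundary neighbor of $v$ that is not lonely. After selecting $v$, deleting $y$ increases no weight except possibly that of $v$.

**Case 7: A blue exposed vertex $v$ meets no ear.**

Suppose that $v$ meets $\alpha$ tents and has $\beta$ critical neighbors. If $v$ is idle, delete it. If $v$ is not idle and $\alpha+2\beta\le4$, select the tops of these tents and delete the three vertices of each. Then delete $v$, unless it has become idle. The gain is at least $10\alpha+4-2\beta\ge11\alpha$.

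So $\alpha+2\beta\ge5$. Each of the two exposed edges at $v$ contributes at most 2 to this sum, so $v$ has a removable neighbor $t$. Selecting $v$ and removing $t$ gains 8. If $v$ meets a tent, we gain 3 more. If $v$ meets no tent and has a second removable neighbor, we use Lemma 5 instead.

Otherwise both boundary neighbors of $v$ are critical. Suppose that one of them, $y$, is not lonely. Its center does not have degree 3, as $v$ and $y$ are both exposed, and it is not a white vertex of degree 4, by (P1). So $y$ is not adjacent to $t$, and (P3) gains 4 more.

The only remaining possibility is that both boundary neighbors of $v$ are lonely of degree 3, and $v$ has exactly one removable neighbor.

**Case 8: An exposed vertex $v$ meets an ear $u$.**

Let $a$ be the other neighbor of $u$.

Suppose that the other exposed edge at $v$ is bare and that $v$ has no critical neighbor. Select $a$, and delete $u$ and $v$. The gain is at least $3+4+4$ if $a$ is blue, and at least $6+4+1$ if $a$ is white.

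Suppose that $v$ has a removable neighbor, or a critical boundary neighbor that is not lonely. Select $v$, delete $u$, and eliminate that neighbor by Lemma 4 or (P3). The gain is at least $3+4+4$ if $v$ is blue, and at least $6+4+1$ if $v$ is white.

Finally, suppose that $u$ is weak and that $v$ has a lonely critical neighbor. Then $v$ is blue, and selecting it gains at least $4+6+1$.

We summarize what remains. A *cap* is a lonely boundary vertex of $B$ of degree 3. A *link* is a cap, or an attachment that is a lonely ear or a tent. Each link joins two blue boundary vertices of $B$. By Cases 2, 7 and 8:

**(P4)** Every ear is lonely, and every blue exposed vertex lies between two links. If one of these links is an ear, the vertex has no removable neighbor. Otherwise both are caps, and the vertex has exactly one removable neighbor.

Selecting an end of a link makes one of its lonely vertices idle. This contributes 1 for a cap and 3 otherwise, and it creates a boundary edge with two blue ends.

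### Boundaries consisting of links

**Case 9: Some exposed vertex is blue or lonely.**

By (P2), a lonely exposed vertex is a cap. Follow the boundary of $B$ in both directions, using (P4). Either $p$ and $q$ are blue and are joined by a chain of links containing all exposed vertices, or one of $p,q$ is itself a cap and the chain is closed.

In the first situation, if $pq$ is a diagonal, let $F$ be its side other than $H$. If $F$ is a triangle and its third vertex is blue, that vertex is idle and deleting it is a reduction. If the third vertex is white, it is a lonely ear on $pq$ that closes the chain. Three subcases remain.

**9.1: $p$ and $q$ are blue, and $F$ has at least four vertices.**

Let $k$ be the total weight of $H-\{p,q\}$. For $S\subseteq\{p,q\}$, let $\tau_S$ be the value of $\tau$ for $H$ after selecting the vertices of $S$. Put $\mu=\min(\tau_p,\tau_q)$. The vertices $p$ and $q$ have weight 4, and $H$ is rooted. By minimality,
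$$11\tau_\emptyset\le k+8,\qquad 11\max(\tau_p,\tau_q)\le k+4,\qquad 11\tau_{pq}\le k .$$
Adding a white ear to $H$ on $pq$ gives a graph smaller than $G$. Applying (b) to it yields $11(\mu+1)\le k+12$, that is, $k\ge11\mu-1$. We now replace $G$ as follows.

- If $\tau_p\ne\tau_q$, say $\tau_p=\mu$, then $k\ge11\mu+7$. Take $F$ with $p$ selected. The gain is at least $k+4$, and $j=\mu+1$.
- If $\tau_p=\tau_q<\tau_\emptyset$, then $k\ge11\mu+3$. Take $F$ with a white ear on $pq$, which forces the use of $p$ or $q$. The gain is at least $k-3$, and $j=\mu$.
- If $\tau_\emptyset\le\mu$ and $k\ge11\mu$, take $F$. The gain is at least $k$, and $j=\mu$.
- If $\tau_\emptyset\le\mu$ and $k=11\mu-1$, then $\tau_{pq}\le\mu-1$. Take $F$ with a tent on $pq$. The gain is at least $k-10=11(\mu-1)$. A set dominating the new graph's white vertices contains both $p$ and $q$, or else it contains the top of the tent, which we discard. Hence $j=\mu-1$.

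All four graphs have an anchor, and they are rooted if $G$ is. They are also smaller than $G$. For the last one, note that a tent has seven edges, while $H$ has at least eight unless $H=K_4$, in which case $k=5$.

**9.2: The chain is closed.**

Every boundary edge of $G$ has a lonely end. So $G$ is not rooted and contains no tent. A selection with gain 10 that leaves a rooted graph is therefore a reduction.

Let $v$ be a blue boundary vertex of $B$. If $v$ meets two ears, selecting it gains at least 10. If $v$ has a removable neighbor, selecting $v$ and removing that neighbor gains at least $4+4+1+1$. So neither happens for any such $v$. If $v$ lies between two caps, deleting it gains at least $4-2-2$, and lonely boundary vertices remain.

Thus every blue boundary vertex of $B$ lies between an ear and a cap. Select one of them, gaining $4+3+1$. Then delete its ear and the other end of that ear, gaining at least $4-2$ more. The result is rooted.

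**9.3: $pq$ is a boundary edge with two blue ends.**

Here $G=H$ is rooted. Write the chain as
$$p=b_0,\ L_1,\ b_1,\ \dots,\ L_r,\ b_r=q,$$
where the $L_i$ are the links. The operations below leave a rooted graph unless we say otherwise.

Suppose first that $L_1$ is an ear or a tent, so $r\ge2$. If $b_0$ has a removable neighbor, selecting $b_0$ and removing that neighbor gains at least $4+3+4$. Assume that it has none. If $L_1$ is an ear, selecting $b_1$ and deleting $L_1$ and $b_0$ gains at least $4+3+4$. If $L_1$ is a tent, selecting its top and deleting its three vertices and $b_0$ gains at least 14. The last graph need not be rooted, but it has a lonely boundary vertex in $L_2$, and $14\ge11+1$.

So $L_1$ is a cap. If $b_0$ has two removable neighbors, apply Lemma 5. If it has none, delete it. This gains at least 2 and leaves $L_1$ lonely, which is again a reduction. By symmetry, $L_1$ and $L_r$ are caps, and each of $b_0,b_r$ has exactly one removable neighbor.

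If $r=1$, select $b_0$ and remove its removable neighbor, gaining $4+1+4$. The whole boundary is now blue. Either $b_1$ has become idle, and we gain 4 more, or Lemma 6 applies with the edge $b_0L_1$.

If $r\ge2$ and $L_2$ is a cap, select $b_1$ and remove its removable neighbor, gaining 10. By Lemma 4, deleting $b_0$ then gains at least 2.

By (P4), we may thus assume that $L_2$ is an ear. Then $r\ge3$, and $b_1,b_2$ have no removable neighbors. If $L_3$ is an ear or a tent, select $b_2$ and delete $L_2$ and $b_1$, gaining at least $10+2$.

If $r\ge4$ and both $L_3$ and $L_4$ are caps, select $b_3$ and remove its removable neighbor, gaining 10. Then select $b_1$, gaining 8, and delete $L_2$ and $b_2$, gaining 4 by Lemma 4. The total is 22.

It remains that $L_3$ is a cap, and either $r=3$ or $L_4$ is an ear. In the latter case $r\ge5$. Consider two procedures.

- **(A)** Select $b_1$, and delete $L_2$, $b_2$ and $b_0$. The gain is at least $8+2+2$.
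- **(B)** Select $b_2$, and delete $L_2$ and $b_1$, gaining at least $8+2$. If $r=3$, delete $b_3$, gaining at least 2 more. Otherwise select $b_4$, and delete $L_4$ and $b_3$, gaining at least $8+4$ more.

If $b_0$ and $b_2$ have no common neighbor, then $b_0$ is still free when it is deleted, and (A) is a reduction. Likewise, (B) is a reduction if $b_1$ and $b_3$ have no common neighbor.

So both pairs have common neighbors, necessarily interior. The vertices $b_0,b_1,b_2,b_3$ occur in this order on the boundary. By planarity, $b_0$ and $b_2$ have exactly one common neighbor $z$, and $z$ is adjacent to $b_1$.

Perform (A). Just before $b_0$ is deleted, $b_0z$ is the only diagonal at $b_0$, and $z$ is blue. Both sides of this diagonal have at least four vertices. Deleting $b_0$ from each side gives near-triangulations $G_1$ and $G_2$ that share only $z$. The graph $G_1$ is rooted by the edge $L_1b_1$, and $G_2$ contains the lonely vertex $L_3$.

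Let $k_i$ be the total weight in $G_i$ of the vertices other than $z$, and let $\omega$ be the weight of $z$ in $G$. Applying Lemma 3 to each side, we get
$$k_1+k_2+\omega\le\Phi(G)-12 .$$
Let $\tau_i=\tau(G_i)$, and let $\tau_i'$ be the value after selecting $z$. By minimality,
$$11\tau_1\le k_1+\omega,\quad 11\tau_1'\le k_1,\quad 11\tau_2\le k_2+\omega+1,\quad 11\tau_2'\le k_2+1 .$$
If $\tau_1=\tau_1'$, we use $\tau(G)\le1+\tau_1'+\tau_2$. Otherwise $\tau_1'+1\le\tau_1$, and we use $\tau(G)\le1+(\tau_1'+1)+\tau_2'$. In both cases
$$11\tau(G)\le11+k_1+k_2+\omega+1\le\Phi(G),$$
a contradiction.

### White boundaries

**Case 10: All exposed vertices are white and not lonely.**

There are no attachments, by (P4). By (P2) and Case 6, the boundary of $B$ reads
$$v_0,u_1,v_1,\dots,u_r,v_r,$$
where each $u_i$ is exposed of degree 3, and each exposed $v_i$ has degree at least 4. Either $v_0=p$ and $v_r=q$, or there is no base, $v_0=v_r$ and $r\ge2$. In the second situation, indices are taken modulo $r$. Let $x_i$ be the center of $u_i$.

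**10.1: Some exposed $v_i$ has degree at least 5.**

Select $v_i$, and delete $u_i$ and $u_{i+1}$. These three vertices contribute at least $3+4+4$. By (P3), no other weight increases, unless $v_{i-1}=v_{i+1}$ and this vertex $v$ becomes weak.

In that event, $v$ has blue boundary neighbors $x_i,x_{i+1}$ and a white center $c$ of degree 4. Selecting $x_i$ as well makes $v$, $c$ and $x_i$ idle. The total gain is at least $11+12$.

**10.2: $r\ge2$ and every exposed $v_i$ has degree 4.**

Then $x_1$ and $x_2$ are adjacent. Selecting both makes $u_1,v_1,u_2,x_1,x_2$ idle, which gains 20. If $v_2$ is exposed, its only possible white neighbor is now $u_3$, and deleting $v_2$ gains at least 2 more.

Otherwise $r=2$, $v_0=p$ and $v_2=q$, and the boundary of $H$ is now blue. Let $Y$ be the set of interior vertices of $B$ other than $x_1$ and $x_2$. Suppose that some vertex of $Y$ is not idle in $G$. Then either it has become idle, and we gain 4 more, or Lemma 6 applies.

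Suppose instead that all vertices of $Y$ are idle in $G$. If neither $px_2$ nor $qx_1$ is an edge, then both $p$ and $x_2$ have a neighbor in $Y$, so they are blue. By symmetry, we may therefore assume that $p$ and $x_2$ are adjacent or are both blue. Select $p$ and $x_2$ instead of $x_1$ and $x_2$. Then $p,u_1,v_1,u_2,x_1,x_2$ become idle, and we gain at least 24.

**10.3: $r=1$.**

Write $u=u_1$ and $x=x_1$. Suppose that $x$ has a removable neighbor. Select $x$, remove that neighbor, and delete $u$. If $x$ is white, its degree was at least 5 by (P1). Hence the gain is at least $4+4+3$.

Suppose that $x$ has no removable neighbor. If $p$ and $q$ were both white of degree 4, then by (P0) each would have exactly one neighbor outside $B$, and $B$ would be $K_4$. Then $G$ would have five vertices and no anchor. So we may assume that $q$ is blue or has degree at least 5. Select $q$, and delete $u$ and then $x$. By Lemma 3, the gain is at least $4+4+3$.

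Every case gives a contradiction, and the theorem follows. $\square$

**Theorem 2.** *Let $G$ be a near-triangulation of order $n$ that has $s$ weak vertices when all its vertices are white. Then*
$$\gamma_t(G)\le\frac{4n+2s+8}{11}.$$
*If $s=0$ and $n\ge6$, then*
$$\gamma_t(G)\le\left\lfloor\frac{4n+1}{11}\right\rfloor .$$
*In particular, the second bound holds for every triangulation of order $n\ge6$.*

*Proof.* Color $G$ white, so that $\Phi(G)=4n+2s$. The second bound is Theorem 1(b). A triangulation of order at least 6 has no weak vertex, because its minimum degree is at least 3 and its boundary vertices are pairwise adjacent.

For the first bound, take a boundary edge $ab$ with apex $c$. In the outer face, add a blue vertex $y$ adjacent to $a$ and $b$, and then a blue vertex $z$ adjacent to $a$ and $y$. The new graph is rooted and has weight at most $4n+2s+8$. In a set dominating its white vertices, $y$ and $z$ can be replaced by $c$. The bound follows from Theorem 1(a). $\square$

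## 5 Final remarks

Both kinds of weak vertices must be taken into account in Theorem 2. Start with a maximal outerplanar graph on $2m\ge4$ vertices. On every second boundary edge $ab$, attach vertices $x,y,z$ with the edges $xa,xb,xy,xz,yz,yb$. The neighborhoods of $x,y,z$ lie in $\{a,b,x,y,z\}$ and have no common element, so a total dominating set contains two of these five vertices. Here $n=5m$, $s=m$ and $\gamma_t\ge2m=(4n+2s)/11$. Thus the first bound of Theorem 2 is attained up to the additive constant.

Adding the edge $za$ in each attachment preserves this argument and produces wheels like those penalized in [2]. Hence the bound $2n/5$ of [3] is also tight for near-triangulations of minimum degree 3.

We have not proved the conjectured bound $\lfloor n/3\rfloor$. Together with the examples of [3], Theorem 2 places the optimal asymptotic coefficient for triangulations between $1/3$ and $4/11$.

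Changing the weights alone will not improve our argument. Scale the ordinary weight to 1, let a selection cost $c$, and give weights $a$ and $b$ to lonely boundary vertices of degree at least 3 and of degree 2, respectively. Cases 10.1, 8 and 7 use the inequalities
$$3-a\ge c,\qquad 2+b\ge c,\qquad 2(b-a)\le1,$$
which force $c\le11/4$. Reaching $c=3$ by this method would require new reductions.
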